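\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\iid}{\stackrel{\mathrm{iid}}{\sim}}
\newcommand{\ind}{\stackrel{\mathrm{ind}}{\sim}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bw}{\bm{w}}
\newcommand{\by}{\bm{y}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Dir}{\operatorname{Dir}}

\title{\bf How Many Clusters Does a Hierarchical\\ Mixture of Finite Mixtures Find?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recovering clusters that are shared by several groups of observations is a main purpose of hierarchical mixture models. We study whether the Hierarchical Mixture of Finite Mixtures achieves it when $d$ groups of size $n$ are generated from $k$ common components. We prove a sharp phase transition in $r=d/\log(nd)$. The posterior number of global clusters is consistent when $r$ is below an explicit constant, and exceeds $k$ with probability tending to one when $r$ is above it. The cause is the symmetric prior on the weights, which can express that a cluster is popular only by duplicating its atom. When $r$ diverges, the number of clusters is determined by a problem in simultaneous Diophantine approximation. For almost every vector of popularities it equals $r^{(k-1)/(3k-1)+o(1)}$, and all the clusters have comparable sizes. The results cover Gaussian kernels with unknown means and covariances under the recommended hyperpriors. The same exponent governs the number of topics in symmetric latent Dirichlet allocation. Finally, we show that one shared vector of weights restores consistency for Dirichlet distributed data, even with two observations per group.
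\end{abstract}

\noindent{\it Keywords:} Diophantine approximation, Latent Dirichlet allocation, Model-based clustering, Partial exchangeability, Posterior consistency.

\section{Introduction}
\label{sec:intro}
When observations come in groups, one often wants clusters that keep their meaning from one group to the next. Hierarchical mixtures provide them by letting the groups share the atoms of their mixing measures. The standard example is the Hierarchical Dirichlet Process (HDP) of \citet{teh}. \citet{colombi} proposed a finite alternative, the Hierarchical Mixture of Finite Mixtures (HMFM), in which a random number of atoms is shared and each group has its own symmetric Dirichlet weights. Under the HMFM, the popularity of a cluster in the other groups does not affect its prior chance of being chosen in a given group. This makes the model tractable, and in their simulations it recovers the true clusters better than the HDP. Their distribution theory leaves open the question behind these experiments: does the posterior find the true global clusters as data accumulate?

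For one group the picture is fairly complete. The Mixture of Finite Mixtures \citep{mh2018} is consistent for the number of components \citep{nobile,guha}, although this number diverges if the kernel is misspecified \citep{cai}. Dirichlet process mixtures are inconsistent \citep{mh2014}, but their extra clusters contain a vanishing fraction of the data \citep{ascolani}. For grouped data, posterior contraction has been studied for the base measure of the HDP \citep{nguyen2016}, and parameter recovery for admixtures with a known or bounded number of components \citep{do,nguyenho}. These works do not determine the posterior number of shared clusters. In topic modelling, \citet{wallach} found empirically that asymmetric priors on the weights perform better than symmetric ones. \citet{lanci} showed, in an example with a fixed number of topics, that the symmetric likelihood can prefer a wrong model when the topics are unbalanced.

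This work answers the question when the number of groups grows. The answer rests on a simple mechanism. If $b_l$ atoms of the HMFM sit next to the $l$-th true atom, then their weights add up, and the model imitates a Dirichlet law with parameters proportional to $(b_1,\dots,b_k)$. This can improve the fit by a constant in each of the $d$ groups, whereas each duplicate costs only a multiple of $\log(nd)$. We prove that, at the relevant scale, this trade-off describes the whole posterior.

Our contribution has three parts. First, we identify the limiting multiplicities and the exact threshold for consistency, which occurs when $d$ is of order $\log n$. Second, we find the growth exponent of the number of clusters far above the threshold. It equals $(k-1)/(3k-1)$ because the posterior has to approximate the true popularities by fractions with a common denominator. The kernel is correctly specified, and the extra clusters are as large as the others, so discarding small clusters does not help. Third, we prove that a prior which learns the popularities is consistent in the same regime when the true weights follow its Dirichlet law. In this setting, therefore, the failure is caused by the very feature that separates the HMFM from the HDP.

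The proofs need no bound on the number of components, no compact parameter space and no second-order identifiability. The last point matters because Gaussian location-scale kernels are not identifiable in the second order. Its role is taken by an anti-concentration property of the Dirichlet weights: misplaced atoms cannot cancel each other in many groups at once.

Section~\ref{sec:model} describes the model and the data. Section~\ref{sec:results} states the threshold and growth theorems, and Section~\ref{sec:repair} treats the prior with shared weights. Section~\ref{sec:discussion} discusses what remains open. All proofs are in the Supplementary materials.

\section{Hierarchical mixture of finite mixtures}
\label{sec:model}
We observe $\by=(y_{j,i})$, for groups $j=1,\dots,d$ and units $i=1,\dots,n$, and we set
\[
N=nd,\qquad r=\frac{d}{\log N}.
\]
Let $\{f_\theta:\theta\in\Theta\subset\R^s\}$ be a family of densities and $P_0$ a diffuse probability on $\Theta$. We write the HMFM as
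\begin{equation}
\label{eq:model}
\begin{split}
y_{j,i}\mid P_j&\ind\int f_\theta\,P_j(\dd\theta),\qquad P_j=\sum_{m=1}^M W_{j,m}\delta_{\tau_m},\\
(W_{j,1},\dots,W_{j,M})\mid M,\alpha_j&\ind\Dir(\alpha_j/M,\dots,\alpha_j/M),\qquad \alpha_j=\lambda\xi_j,\\
\tau_1,\dots,\tau_M\mid M&\iid P_0 .
\end{split}
\end{equation}
Given $M$, the atoms are independent of the weights and hyperparameters. The $\xi_j$ are independent of $(M,\lambda)$ and are i.i.d.\ copies of a variable $\xi$, which is either gamma distributed or equal to one. The prior on $(M,\lambda)\in\mathbb N\times(0,\infty)$ is fixed. We assume that $M$ has full support and finite moments of all orders. We denote the prior by $\Pi$ and the posterior by $\Pi(\cdot\mid\by)$.

This form contains the usual choices of the Dirichlet parameters $\gamma_j=\alpha_j/M$. A fixed $\gamma$ corresponds to $\xi=1$ and $\lambda=M\gamma$. A fixed total mass corresponds to $\xi=1$ and constant $\lambda$. In the specification recommended by \citet{colombi}, $\Lambda$ is gamma distributed, $M-1$ is Poisson with mean $\Lambda$, and the $\gamma_j$ are gamma with rate proportional to $\Lambda$. It corresponds to a gamma $\xi$ and $\lambda=M/\Lambda$.

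\subsection{Data-generating mechanism}
Fix $k\geq2$ and distinct interior points $\theta_1,\dots,\theta_k$ of $\Theta$. Under the true law $\P^*$,
\begin{equation}
\label{eq:truth}
y_{j,i}\mid \bw_j\ind\sum_{l=1}^k w_{j,l}f_{\theta_l},\qquad \bw_1,\dots,\bw_d\iid Q,
\end{equation}
where $Q$ has a Lebesgue density $q$ on the simplex. Limits of posterior probabilities are always in $\P^*$-probability. Unless stated otherwise, we assume the following.
\begin{itemize}
\item[(K1)] Near each $\theta_l$, the measure $P_0$ has a density bounded away from zero and infinity, the map $\theta\mapsto f_\theta$ is twice continuously differentiable in $L^1$, and $\KL(f_{\theta_l}\|f_\theta)\le C\|\theta-\theta_l\|^2$.
\item[(K2)] The densities $f_{\theta_1},\dots,f_{\theta_k}$ and their $ks$ first derivatives in $\theta$ are linearly independent.
\item[(K3)] For each neighbourhood $U$ of $\{\theta_1,\dots,\theta_k\}$ there is a bounded vector-valued function whose mean under $f_\theta$ vanishes at $\theta_1,\dots,\theta_k$ and is bounded away from zero for $\theta\notin U$.
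\end{itemize}
These conditions hold for Gaussian kernels with unknown mean and covariance and a conjugate $P_0$; see Section~\ref{app:test}.

\subsection{Clustering and multiplicities}
Each observation in Equation~\eqref{eq:model} is allocated to one atom. The observations allocated to the same atom form a \emph{global cluster}, and $K\le M$ denotes the number of global clusters. Let $V_1,\dots,V_k$ be the Voronoi cells of the true atoms, with ties broken by index, and write $P(\bV)=(P(V_1),\dots,P(V_k))$. The \emph{multiplicity vector} $\bb\in\mathbb Z_{\ge0}^k$ is defined by
\[
b_l=\#\{m:\tau_m\in V_l\},\qquad\text{so that}\qquad |\bb|:=\sum_{l=1}^k b_l=M .
\]
Let $\nu_{\ba}$ denote the mixture of $\Dir(\xi\ba)$ over $\xi$, and also its density when all $a_l>0$. By aggregation of Dirichlet weights, given $M$, $\lambda$ and the atoms,
\begin{equation}
\label{eq:merged}
P_j(\bV)\iid\nu_{\ba},\qquad \ba=\lambda\bb/|\bb| .
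\end{equation}

\section{Asymptotic behaviour of the global clustering}
\label{sec:results}

\subsection{A sharp threshold}
In this subsection we assume
\begin{equation}
\label{eq:entropy}
\int\Big(|\log q(\bw)|+\sum_{l=1}^k|\log w_l|\Big)Q(\dd\bw)<\infty .
\end{equation}
The lack of fit per group of a multiplicity vector $\bb$ is
\[
J(\bb)=\inf_\lambda\KL\big(Q\,\|\,\nu_{\lambda\bb/|\bb|}\big),
\]
where $\lambda$ ranges over the support in $(0,\infty)$ of its prior given $M=|\bb|$. It is finite exactly when all $b_l\ge1$. With $\bm1=(1,\dots,1)$ and $\inf\emptyset=\infty$, define
\begin{equation}
\label{eq:rstar}
r^*=\inf\left\{\frac{s\,(|\bb|-k)}{2\,(J(\bm1)-J(\bb))}\ :\ J(\bb)<J(\bm1)\right\}\in(0,\infty].
\end{equation}

\begin{theorem}[Phase transition]
\label{thm:threshold}
Let $n,d\to\infty$ and $r\to r_0\in[0,\infty]$.
\begin{itemize}
\item[(i)] If $r_0<r^*$, then $\Pi(K=M=k\mid\by)\to1$.
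\item[(ii)] If $r_0>r^*$, then $\Pi(K>k\mid\by)\to1$.
\item[(iii)] Let $0<r_0<\infty$ and $\varepsilon>0$. With posterior probability tending to one, $K=M$, every atom lies within $n^{-1/2+\varepsilon}$ of a true atom, and $\bb$ minimises
\[
\frac s2|\bb|+r_0J(\bb).
\]
\end{itemize}
\end{theorem}

For example, let $\gamma=1$, $k=2$ and $w_{j,1}\sim\operatorname{Beta}(2,1)$. Then $J(1,1)=\log2-1/2$ and $J(2,1)=0$, so that $r^*=s/(2\log2-1)\approx2.59\,s$. The posterior finds two clusters below this value and three for every finite $r_0$ above it.

A finite threshold is typical once the concentration is learned. Suppose that $\xi=1$ and that $\lambda$ has full support given $M$. The function $\ba\mapsto\KL(Q\|\Dir(\ba))$ is strictly convex. Its minimiser solves $\psi(a_l)-\psi(|\ba|)=\int\log w_l\,\dd Q$, where $\psi$ is the digamma function, and rational directions are dense. Hence $r^*<\infty$ if and only if the $k$ numbers $\int\log w_l\,\dd Q$ are not all equal.

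\subsection{Growth of the number of clusters}
We now let $r\to\infty$, in either of two settings.
\begin{itemize}
\item[(A)] \emph{Dirichlet weights, any group size.} We have $Q=\nu_{\ba^*}$ for some $\ba^*\in(0,\infty)^k$. The group size $n\ge2$ may be fixed or may vary with $d$.
\item[(B)] \emph{General weights, large groups.} The density $q$ is Lipschitz with compact support in the open simplex, and $d\le n^{1/(20k)}$. The function $\ba\mapsto\KL(Q\|\nu_{\ba})$ has a unique minimiser $\ba^*$, with nonsingular Hessian. The last requirement is automatic when $\xi=1$.
\end{itemize}
Write $\ba^*=\lambda^*\bpi$ with $\bpi$ in the simplex. We call $\bpi$ the vector of \emph{popularities}; in setting (A) it is the mean of $Q$. We assume that, for some $C$,
\begin{equation}
\label{eq:prior}
\Pi(M=m,\ |\lambda-\lambda^*|\le x)\ge x\,(2m)^{-Cm},\qquad m\ge1,\quad 0<x<1 .
\end{equation}
The recommended hyperprior satisfies this for every $\lambda^*$, because the joint density of $(M,\Lambda)$ is at least $e^{-Cm}$ when $M=m$ and $\Lambda\asymp m$. Define
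\[
H_r(\bb)=|\bb|+r\,\Big\|\frac{\bb}{|\bb|}-\bpi\Big\|^2,\qquad D(r)=\min_{\bb\in\mathbb Z_{\ge0}^k\setminus\{\bm0\}}H_r(\bb).
\]

\begin{theorem}[The posterior solves a Diophantine problem]
\label{thm:growth}
Assume \eqref{eq:prior}, either (A) or (B), and $r\to\infty$. There are constants $c,C>0$ such that, for every sequence $t\to\infty$, the following hold with posterior probability tending to one:
\begin{itemize}
\item[(i)] $K=M$ and $H_r(\bb)\le t\,D(r)$;
\item[(ii)] every global cluster contains between $cN/K$ and $CN/K$ observations.
\end{itemize}
\end{theorem}

The number of clusters thus depends on the arithmetic of $\bpi$.

\begin{corollary}[Exact exponents]
\label{cor:exponent}
Under the assumptions of Theorem~\ref{thm:growth}, the following hold with posterior probability tending to one.
\begin{itemize}
\item[(i)] If $\bpi\in\mathbb Q^k$, then $\bb/K=\bpi$. In particular, $K>k$ unless $\bpi$ is uniform.
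\item[(ii)] If $\bpi\notin\mathbb Q^k$, then $K$ exceeds any given constant.
\item[(iii)] For Lebesgue almost every $\bpi$,
\[
K=r^{\frac{k-1}{3k-1}+o(1)},\qquad \|\bb/K-\bpi\|=r^{-\frac{k}{3k-1}+o(1)} .
\]
\end{itemize}
\end{corollary}

With groups of fixed size, two true clusters therefore become $d^{1/5+o(1)}$ clusters, and three become $d^{1/4+o(1)}$. The second formula in (iii) shows that prediction suffers too. The vector $\bb/K$ is the mean weight that a posterior draw gives to the true components in a new group, and it converges polynomially more slowly than $d^{-1/2}$.

\subsection{Latent Dirichlet allocation}
With a categorical kernel, $\xi=1$ and constant $\lambda=\alpha$, model~\eqref{eq:model} is latent Dirichlet allocation \citep{blei} with the symmetric prior $\Dir(\alpha/M,\dots,\alpha/M)$. This is the prior under which \citet{gs} compare numbers of topics by marginal likelihood. Categorical kernels violate (K2) and (K3), but longer documents make up for this.

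\begin{corollary}[Number of topics]
\label{cor:lda}
Consider this model on a fixed finite vocabulary, with a Dirichlet $P_0$ and $\Pi(M=m)\ge(2m)^{-Cm}$. Let the $k$ true topics be distinct and strictly positive, and let $Q=\Dir(\alpha\bpi)$. If $2k\le n\le d$ and $d\to\infty$, the conclusions of Theorem~\ref{thm:growth} and Corollary~\ref{cor:exponent} hold.
\end{corollary}

\section{Sharing the popularity of the clusters}
\label{sec:repair}
Duplication should become useless once the model can represent popularities directly. Replace the second line of Equation~\eqref{eq:model} by
\begin{equation}
\label{eq:repair}
(W_{j,1},\dots,W_{j,M})\mid\bm\beta,\alpha_j\ind\Dir(\alpha_j\beta_1,\dots,\alpha_j\beta_M),\qquad
\bm\beta\mid M\sim\Dir(1,\dots,1).
\end{equation}
Here $\alpha_j=\lambda\xi_j$ as before, and $\lambda$ is independent of $(M,\bm\beta)$, with a bounded, continuous and positive density. The construction is not new. It is a finite version of the HDP \citep{teh} with a prior on the number of atoms; see \citet{bassetti} for related priors.

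\begin{theorem}[Consistency with shared weights]
\label{thm:repair}
Use the prior~\eqref{eq:repair} in setting (A), and let $r\to\infty$. Put $G=\sum_m\beta_m\delta_{\tau_m}$. For every $\bpi$ there is a constant $C$ such that
\[
\Pi\big(K=M=k,\ \|G(\bV)-\bpi\|\le Cr^{-1/2}\mid\by\big)\to1 .
\]
\end{theorem}

The data, the kernel and the prior on the atoms are the same as in setting (A) of Theorem~\ref{thm:growth}. Only the prior on the weights has changed.

\section{Discussion}
\label{sec:discussion}
The HMFM recovers the number of global clusters when there are few groups relative to $\log n$. Beyond the threshold~\eqref{eq:rstar}, it encodes the popularity of the clusters in the multiplicities of its atoms, and $K$ no longer counts subpopulations. Nearly coincident atoms in a posterior sample are a symptom of this effect.

Some cases lie outside our results. We have taken equal group sizes and a diverging number of groups. We have also assumed that $Q$ has a density, so that every true component is present in every group. Exact zeros in the weights add a cost that depends on the multiplicities, and they call for a separate analysis. Condition~\eqref{eq:prior} excludes a fixed $\gamma$, for which we obtain the threshold but not the growth rate. Finally, Theorem~\ref{thm:repair} assumes that the law of the weights is correctly specified. We do not know how many groups the prior~\eqref{eq:repair} tolerates when that law is wrong.

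\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand\thesection{S\arabic{section}}
\renewcommand\theequation{S\arabic{equation}}
\begin{center}
\LARGE Supplementary materials
\end{center}

\section{Auxiliary results}
The symbol $\P$ denotes the joint law of parameters, allocations and data under the Bayesian model, in contrast with the true law $\P^*$. Set $\beta_m=1/M$ in the HMFM. In both models, write
\[
\vartheta=(M,\lambda,\bm\beta,\bm\tau),\qquad G=\sum_m\beta_m\delta_{\tau_m},\qquad \ba=\lambda G(\bV).
\]
Given $\vartheta$, the groups are i.i.d.\ and $P_j(\bV)\sim\nu_{\ba}$. We write $P\varphi=\int\varphi\,\dd P$ and
\[
\rho(\theta)=\min\{1,\|\theta-\theta_1\|,\dots,\|\theta-\theta_k\|\}.
\]
The positive constants $c,C$ may change from line to line, and do not depend on $n$, $d$ or $\vartheta$. The letter $\omega$ denotes a deterministic sequence tending to infinity, which may also change. Asymptotic inequalities are meant to hold eventually. An event is \emph{negligible} if its posterior probability tends to zero.

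By (K1) and a union bound, for all small $x$ and all $M$,
\begin{equation}
\label{eq:half}
\Pi\big(\rho(\tau_m)\le x\text{ for at least half of the atoms}\mid M\big)\le2^M(Cx^s)^{M/2}\le x^{M/4}.
\end{equation}
We also use the function $u(x)=x^xe^{-x}/\Gamma(x)$. It is increasing because $\log x>\psi(x)$, and $u(x)\le\sqrt x$ by Stirling's inequality. Maximising $\prod_lw_l^{a_l}$ over the simplex shows that the density of $\Dir(\ba)$ is at most
\begin{equation}
\label{eq:dirbound}
\frac{\prod_lu(a_l)}{u(|\ba|)\prod_lw_l}\le\frac{|\ba|^{(k-1)/2}}{\prod_lw_l}.
\end{equation}
Restricting $\xi$ to a compact set gives a lower bound on $\nu_{\ba}$. Together, these bounds give $|\log\nu_{\ba}(\bw)|\le C(1+\sum_l|\log w_l|)$, locally uniformly in $\ba\in(0,\infty)^k$. Under \eqref{eq:entropy}, $\KL(Q\|\nu_{\ba})$ is therefore finite and continuous there.

\subsection{Test functions}
\label{app:test}
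\begin{lemma}
\label{lem:test}
There are bounded vector-valued functions $g,h$ whose means $\Phi(\theta),\Psi(\theta)$ under $f_\theta$ satisfy
\begin{equation}
\label{eq:test}
c\rho\le\|\Phi\|\le C\rho,\qquad \|\Psi-\bm e_l\|\le C\rho^2\ \text{ on }V_l,
\end{equation}
where $\bm e_l$ is the $l$-th unit vector of $\R^k$. There are also balls $U_l\subset V_l$ centred at $\theta_l$, on which (K1) applies, such that for $x_l\ge0$ and $\tau_l,\tau_l'\in U_l$,
\begin{equation}
\label{eq:bilip}
\Big\|\sum_{l=1}^kx_l\big(\Phi(\tau_l)-\Phi(\tau'_l)\big)\Big\|\ge c\sum_{l=1}^kx_l\|\tau_l-\tau_l'\| .
\end{equation}
\end{lemma}
\begin{proof}
By (K2), the integrals of a bounded function against the $f_{\theta_l}$ and their first derivatives can be prescribed freely. Choose $h$ with $\Psi(\theta_l)=\bm e_l$ and $\nabla\Psi(\theta_l)=0$. Choose $g$ such that $\Phi(\theta_l)=0$ and $(v_1,\dots,v_k)\mapsto\sum_l\nabla\Phi(\theta_l)v_l$ is injective. Taylor's formula gives \eqref{eq:test} and \eqref{eq:bilip} on small balls $U_l$. Outside these balls the upper bounds follow from boundedness. For the lower bound, append to $g$ the function given by (K3) for $U=\bigcup_lU_l$.
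\end{proof}
We denote by $\bar g_j$ and $\bar h_j$ the averages of $g$ and $h$ over group $j$.

For Gaussian kernels, (K1) is immediate, and (K2) is the classical linear independence of polynomial multiples of distinct Gaussian densities. To check (K3), take $U$ open and work on the one-point compactification of the sample space. The weak closure of $\{f_\theta:\theta\notin U\}$ is compact. It consists of Gaussians with $\theta\notin U$, singular Gaussians and the point mass at infinity. None of these lies in the span of $f_{\theta_1},\dots,f_{\theta_k}$. Hence, for each of them, some continuous function has a nonzero integral against it and zero integral against every $f_{\theta_l}$. A finite subcover gives (K3).

\subsection{The marginal likelihood}
Let $Z$ be the density of $\by$ under $\P$ divided by its density under $\P^*$. The first lemma is the standard prior mass argument \citep[Chapter~8]{gvdv}.

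\begin{lemma}
\label{lem:mass}
Let $A$ be an event determined by the data, with $\P^*(A)\to1$. Suppose that $\log Z\ge\log v-O_{\P^*}(1)$ for a sequence $v>0$. Then every event $E$ with $\P(A\cap E)=o(v)$ is negligible.
\end{lemma}
\begin{proof}
We have $\E^*[1_AZ\,\Pi(E\mid\by)]\le\P(A\cap E)$. Apply Markov's inequality.
\end{proof}

\begin{lemma}
\label{lem:evidence}
In Equation~\eqref{eq:truth}, allow the $\bw_j$ to be independent with densities $q_j$. Let $S$ be a set of values of $\vartheta$ with $\Pi(S)>0$, on which $\rho(\tau_m)\le N^{-1/2}$ for all $m$ and $\sup_S\sum_j\KL(q_j\|\nu_{\ba})<\infty$. Then
\[
\log Z\ge\log\Pi(S)-\E^*[X+X'\mid\by],\qquad
X=\int\sum_{j=1}^d\log\frac{q_j(\bw_j)}{\nu_{\ba}(\bw_j)}\,\Pi(\dd\vartheta\mid S),
\]
where $\E^*|X'|\le C$ and $\E^*|X|\le2+\sup_S\sum_j\KL(q_j\|\nu_{\ba})$.
\end{lemma}
\begin{proof}
Fix $\vartheta\in S$. Under $\P^*$, complete the data with the $\bw_j$ and the true component labels $c_{j,i}$. Under $\P(\cdot\mid\vartheta)$, let $\bw_j=P_j(\bV)$ and let $c_{j,i}$ be the cell of the atom to which $y_{j,i}$ is allocated. In both cases the labels of group $j$ are i.i.d.\ from $\bw_j$, given $\bw_j$.

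Given these weights and labels, the true density of $\by$ is $\prod_{j,i}f_{\theta_{c_{j,i}}}$. The model density is a mixture of products whose parameters differ from these by at most $N^{-1/2}$. By (K1) and convexity, the conditional divergence is at most $C$. Every log-likelihood ratio satisfies $\E_P|\log(\dd P/\dd P')|\le\KL(P\|P')+2$. The complete log-likelihood ratio of the truth to the model is therefore $\sum_j\log(q_j/\nu_{\ba})(\bw_j)+X'_\vartheta$, with $\E^*|X'_\vartheta|\le C$.

The observed likelihood ratio of the model to the truth is at least the $\P^*$-conditional expectation, given $\by$, of the complete ratio of the model to the truth. Integrate over $S$, and apply Jensen's inequality to both averages.
\end{proof}

\subsection{Misplaced atoms cannot cancel}
Fix $\varepsilon\in(0,1/8]$. Under $\P$, call group $j$ \emph{clean} if
\[
P_j\rho\le n^{-1/2+\varepsilon}\qquad\text{and}\qquad\|\bar h_j-P_j(\bV)\|\le n^{-1/4}.
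\]
\begin{lemma}
\label{lem:cancel}
For large $n$,
\[
\P\big(\|\bar g_j\|\le n^{-1/2}\log n,\ \text{group $j$ is not clean}\mid\vartheta,\alpha_j\big)\le C(1+\sqrt{\alpha_j})\,n^{-\varepsilon}\log n .
\]
\end{lemma}
\begin{proof}
We first show that, for a real function $\varphi$ and $0<x\le1/2$,
\begin{equation}
\label{eq:cancel}
\P\big(|P_j\varphi|<x\,P_j|\varphi|\ \big|\ \vartheta,\alpha_j\big)\le8x\sqrt{\alpha_j}.
\end{equation}
Write the weights as normalised independent gamma variables $S_m$, and put $X_\pm=\sum_mS_m\varphi_\pm(\tau_m)$. The event is empty if $X_+$ or $X_-$ vanishes identically. Otherwise it implies
\[
|\log X_+-\log X_-|\le\log\frac{1+x}{1-x}\le4x .
\]
Let $T$ be the sum of the $S_m$ with $\varphi(\tau_m)>0$. It is gamma with some shape $\alpha'\le\alpha_j$, and it is independent of $(X_+/T,X_-)$. The density of $\log T$ is at most $u(\alpha')\le\sqrt{\alpha_j}$. This proves \eqref{eq:cancel}.

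By Hoeffding's inequality, $\bar g_j$ and $\bar h_j$ are within $n^{-1/2}\log n$ of $P_j\Phi$ and $P_j\Psi$, except with probability $O(1/n)$. Apply \eqref{eq:cancel} to each coordinate of $\Phi$, with $x=C_1n^{-\varepsilon}\log n$. Outside the exceptional events, \eqref{eq:test} and the bound on $\bar g_j$ give
\[
c\,x\,P_j\rho\le\|P_j\Phi\|\le2n^{-1/2}\log n .
\]
For large $C_1$ this is the first condition for being clean. The second follows from $\|P_j\Psi-P_j(\bV)\|\le CP_j\rho$.
\end{proof}

For $\eta>0$, let $A$ be the event that, for every $x\in\R$, at least $d/2$ groups satisfy
\begin{equation}
\label{eq:typical}
\|\bar g_j\|\le\frac{\min(d,\log n)}{\sqrt n},\qquad\min_l\bar h_{j,l}\ge2\eta,\qquad|\bar h_{j,1}-x|\ge2\eta .
\end{equation}
Fix $\eta$ so small that $Q(\min_lw_l<3\eta)<1/8$ and $\sup_xQ(|w_1-x|<3\eta)<1/8$. Under $\P^*$, given $\bw_j$, the statistics $\bar g_j$ and $\bar h_j$ have means $0$ and $\bw_j$, and variances $O(1/n)$. Chebyshev's inequality and the Glivenko--Cantelli theorem give $\P^*(A)\to1$ as $n,d\to\infty$.

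Call a group \emph{good} if it is clean and satisfies \eqref{eq:typical} with $x=G\Psi_1$. A good group has $P_j(V_l)\ge\eta$ for all $l$, and hence $\max_mW_{j,m}\le1-\eta$. For $F\subset\{1,\dots,M\}$, call group $j$ \emph{$F$-light} if
\[
\sum_{m\in F}W_{j,m}\le n^{-\varepsilon}\qquad\text{and}\qquad\max_mW_{j,m}\le1-\eta .
\]
The second moments of the Dirichlet law give
\begin{equation}
\label{eq:alpha}
\begin{split}
\P\big(|\bar h_{j,1}-G\Psi_1|\ge2\eta\mid\vartheta,\alpha_j\big)&\le C\big((1+\alpha_j)^{-1}+n^{-1}\big),\\
\P\big(\max_mW_{j,m}\le1-\eta\mid\vartheta,\alpha_j\big)&\le\alpha_j/\eta .
\end{split}
\end{equation}
For the second line, note that $1-\max_mW_{j,m}\le1-\sum_mW_{j,m}^2$, whose mean is at most $\alpha_j$.

\begin{lemma}
\label{lem:good}
Consider the HMFM, let $n,d\to\infty$, and fix $\zeta\in(0,1)$. Uniformly in $\vartheta$ and in sets $F$ with $|F|\ge\zeta M$:
\begin{itemize}
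\item[(a)] $\P(A,\text{ fewer than $d/4$ groups are good}\mid\vartheta)\le n^{-cd}$;
\item[(b)] $\P(\text{at least $d/5$ groups are $F$-light}\mid\vartheta)\le e^{-\omega d}$;
\item[(c)] $\P(A\mid\vartheta)\le e^{-\omega d}$ if $\rho(\tau_m)>n^{-1/2+2\varepsilon}$ for all $m\in F$;
\item[(d)] $\P(A,\text{ no observation is allocated to }F\mid\vartheta)\le e^{-\omega d}$.
\end{itemize}
\end{lemma}
\begin{proof}
Among $d$ independent events of probability at most $x\le1$, at least $d/5$ occur with probability at most $2^dx^{d/5}$. It therefore suffices to bound probabilities for one group.

(a) The probability that a group satisfies \eqref{eq:typical} with $x=G\Psi_1$ and is not clean is at most $Cn^{-\varepsilon/3}$. This follows from Lemma~\ref{lem:cancel} when $\alpha_j\le n^\varepsilon$, and from \eqref{eq:alpha} otherwise. The event in (a) requires at least $d/4$ such groups.

(b) Fix $x>0$. If $\alpha_j\le x$, the group is $F$-light with probability at most $x/\eta$. If $\alpha_j>x$, the weight of $F$ is stochastically at least $\operatorname{Beta}(\zeta\alpha_j,(1-\zeta)\alpha_j)$. For $\alpha_j\ge x$ these laws, together with their limit $\delta_\zeta$, form a weakly compact family with no atom at zero. Their probabilities of $[0,n^{-\varepsilon}]$ thus tend to zero uniformly. Now let $x\to0$.

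(c) By Markov's inequality for $P_j\rho$, every good group is $F$-light. Use (a) and (b).

(d) A good group is either $F$-light or gives $F$ weight larger than $n^{-\varepsilon}$. The probability that a group is good and avoids $F$ is therefore at most $o(1)+\exp(-n^{1-\varepsilon})$. Use (a).
\end{proof}

\subsection{Locating the atoms}
\begin{lemma}
\label{lem:leaders}
Let $\bar g$ be the average of $g$ over a fixed set of groups, containing $n'$ observations in all. Condition on $M\ge k$, on all weights and hyperparameters, and on $\tau_{k+1},\dots,\tau_M$. Suppose that each of the atoms $1,\dots,k$ has average weight at least $c/M$ over these groups. For $x\ge1$, the conditional probability that $\tau_l\in U_l$ for all $l\le k$ and $\|\bar g\|\le x/\sqrt{n'}$ is at most $C(Mx/\sqrt{n'})^{ks}$.
\end{lemma}
\begin{proof}
Let $\bar P$ be the average of the $P_j$ over these groups. By \eqref{eq:bilip}, the set of $(\tau_1,\dots,\tau_k)\in\prod_lU_l$ with $\|\bar P\Phi\|\le z$ has diameter at most $CMz$. Its prior probability is thus at most $C(Mz)^{ks}$. Given all the atoms, Hoeffding's inequality bounds the probability of $\|\bar g\|\le x/\sqrt{n'}$ by $C\exp\{-c(\sqrt{n'}\|\bar P\Phi\|-x)_+^2\}$. Sum over the shells $ix\le\sqrt{n'}\|\bar P\Phi\|<(i+1)x$, for $i\ge0$.
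\end{proof}

For small groups we use the bounded statistic
\[
T_j=\big(h(y_{j,1}),\ h_1(y_{j,1})h_1(y_{j,2}),\ g(y_{j,1})^\top g(y_{j,2})\big),
\qquad\Delta=\big\|\E[T_j\mid\vartheta]-\E^*T_j\big\| .
\]
\citet{nguyenho} also use the covariance of two observations in a group to identify the concentration, in Gaussian admixtures with a known number of components.

\begin{lemma}
\label{lem:inverse}
In setting (A), for both models and whenever $\Delta\le c$,
\begin{equation}
\label{eq:inverse}
G\rho^2+\|G(\bV)-\bpi\|+|\lambda-\lambda^*|\le C\Delta .
\end{equation}
\end{lemma}
\begin{proof}
Let $\kappa=\E[(1+\lambda\xi)^{-1}\mid\lambda]$, and let $\kappa^*$ be its value at $\lambda^*$. For real $\varphi$,
\[
\E[P_j\varphi\mid\vartheta]=G\varphi,\qquad\E[(P_j\varphi)^2\mid\vartheta]=\kappa\,G\varphi^2+(1-\kappa)(G\varphi)^2 .
\]
The same formulas hold under $\P^*$ with $\kappa^*$ and $\sum_l\pi_l\delta_{\theta_l}$. The three blocks of $T_j$ give
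\[
G\Psi=\bpi+O(\Delta),\qquad\kappa\operatorname{Var}_G\Psi_1=\kappa^*\pi_1(1-\pi_1)+O(\Delta),\qquad\kappa\,G\|\Phi\|^2\le\Delta .
\]
Since $\Psi_1$ is bounded, the second relation gives $\kappa\ge c$. The third then gives $G\rho^2\le C\Delta$. By \eqref{eq:test}, $G(\bV)=\bpi+O(\Delta)$ and $\operatorname{Var}_G\Psi_1=\pi_1(1-\pi_1)+O(\Delta)$. Hence $\kappa=\kappa^*+O(\Delta)$. Finally, $\kappa$ has a strictly negative derivative in $\lambda$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:threshold} when $r_0>0$}
\begin{proof}
Put $I(\bb)=s|\bb|/(2r_0)+J(\bb)$, with $1/\infty=0$, and let $I_{\min}=\inf_{\bb}I(\bb)$. Both $(\log N)/d$ and $(\log n)/d$ tend to $1/r_0$.

\emph{Step 1: lower bound on $Z$.} Fix $\bb$ with $J(\bb)<\infty$, and $x>0$. Let $S$ consist of those $\vartheta$ with multiplicities $\bb$, all $\rho(\tau_m)\le N^{-1/2}$, and $\KL(Q\|\nu_{\ba})<J(\bb)+x$. By continuity of the divergence, $\Pi(S)\ge cN^{-s|\bb|/2}$. The law of $\ba$ under $\Pi(\cdot\mid S)$ does not depend on $N$. In Lemma~\ref{lem:evidence}, $X/d$ therefore converges in $L^1$ to a constant at most $J(\bb)+x$. Since $\bb$ is arbitrary,
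\begin{equation}
\label{eq:Zlower}
\P^*\big(\log Z\ge-d(I_{\min}+x)\big)\to1\qquad\text{for every }x>0 .
\end{equation}
In particular, every $E$ with $\P(A\cap E)\le e^{-\omega d}$ is negligible.

\emph{Step 2: empty, distant and numerous atoms.} Fix an integer $L$. If $K\le L$ and $K<M$, the non-allocated atoms form a set of size at least $M/(L+1)$. There are at most $LM^L$ choices of this set. By Lemma~\ref{lem:good}(d) and the finite moments of $M$, the event $\{K\le L,\ K<M\}$ is negligible. By Lemma~\ref{lem:good}(c), so is the event that $M\le L$ and some $\rho(\tau_m)>n^{-1/2+2\varepsilon}$. Lemma~\ref{lem:good}(c) with $\varepsilon=1/8$ and $\zeta=1/2$, together with \eqref{eq:half}, gives
\[
\P(A,\ M>L)\le e^{-\omega d}+n^{-L/16}.
\]
If $r_0<\infty$, the event $\{M>L\}$ is thus negligible for large $L$.

\emph{Step 3: a fixed multiplicity vector.} Fix $\bb$ with $I(\bb)>I_{\min}$, and a number $J'<J(\bb)$. Let $\mathcal N$ be the weak closure of the laws $\nu_{\lambda\bb/|\bb|}$ in the definition of $J(\bb)$. The only possible new points are the limits as $\lambda\to0$ or $\lambda\to\infty$. They have finite support, so their divergence from $Q$ is infinite. Hence $\KL(Q\|\nu)>J'$ throughout $\mathcal N$.

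We use the Donsker--Varadhan formula
\[
\KL(Q\|\nu)=\sup_\varphi\,\{Q\varphi-\log\nu e^\varphi\},
\]
with $\varphi$ ranging over bounded Lipschitz functions on $\R^k$. Since $\mathcal N$ is compact, there are finitely many such functions $\varphi_i$, all with $Q\varphi_i>J'$, such that $\min_i\nu e^{\varphi_i}\le1-c$ for every $\nu\in\mathcal N$. The event
\[
A_{\bb}=\Big\{\sum_j\varphi_i(\bar h_j)\ge dJ'\ \text{ for all }i\Big\}
\]
has $\P^*$-probability tending to one.

Suppose that $\vartheta$ has multiplicities $\bb$ and that all $\rho(\tau_m)\le n^{-1/2+2\varepsilon}$. By \eqref{eq:test}, $\E[\|\bar h_j-P_j(\bV)\|\mid\vartheta]\le Cn^{-1/2}$. Then \eqref{eq:merged} gives $\E[e^{\varphi_i(\bar h_j)}\mid\vartheta]\le1$ for some $i$, and so $\P(A_{\bb}\mid\vartheta)\le e^{-dJ'}$. Multiply by the prior probability of these atoms, and use Lemma~\ref{lem:good}(c) for the remaining configurations. This yields
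\[
\P(A\cap A_{\bb},\ \text{multiplicities }\bb)\le Cn^{-(1/2-2\varepsilon)s|\bb|}e^{-dJ'}+e^{-\omega d}.
\]
Choose $\varepsilon$ and $J'$ such that $(1/2-2\varepsilon)s|\bb|/r_0+J'>I_{\min}$. By \eqref{eq:Zlower}, the vector $\bb$ is negligible.

\emph{Step 4: conclusion.} Only finitely many $\bb$ satisfy $|\bb|\le L$, so Steps 2 and 3 prove (iii). If $r_0<r^*$, then $\bm1$ is the only minimiser of $I$, which gives (i). If $r^*<r_0\le\infty$, every $\bb$ with $|\bb|\le k$ has $I(\bb)>I_{\min}$. Thus $\{M\le k\}$ is negligible. So is $\{K\le k,\ K<M\}$, and (ii) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:threshold} when $r_0=0$}
\begin{proof}
Now $d=o(\log n)$. Step 1 above, with $\bb=\bm1$, shows that Lemma~\ref{lem:mass} applies with $v=n^{-ks/2}e^{-Cd}$. Take $\varepsilon=1/8$. Since $d\to\infty$, we have $n^{-cd}=o(v)$. By Lemma~\ref{lem:good}(a) we may assume that at least $d/4$ groups are good.

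In a good group each $U_l$ has mass at least $\eta/2$, so it contains an atom of weight at least $\eta/(2M)$. In particular, $M\ge k$. The case $K<M=k$ has probability at most $dk(1-\eta)^n=o(v)$.

Let $M>k$. Choose a good group $j_0$ and $k$ such atoms, one in each $U_l$. A union bound over these choices costs a factor $dM^k$, and by symmetry we may label the chosen atoms $1,\dots,k$. Put $F=\{k+1,\dots,M\}$, so that $|F|\ge M/(k+1)$. Either some $m\in F$ has $\rho(\tau_m)\le n^{-1/4}$, or every good group is $F$-light. Thus the event
\[
E_F=\Big\{\min_{m\in F}\rho(\tau_m)\le n^{-1/4}\Big\}\cup\{\text{at least $d/4$ groups are $F$-light}\}
\]
occurs. By Lemma~\ref{lem:good}(b) and $d=o(\log n)$,
\[
\P(E_F\mid M)\le CMn^{-1/4}+e^{-\omega d}\le Me^{-\omega d}.
\]
The event $E_F$ depends only on the weights and on the atoms in $F$. We can therefore condition on these and apply Lemma~\ref{lem:leaders} to group $j_0$, with $x=d$. The case $M>k$ has total probability at most
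\[
C\,d^{ks+1}\,\E\big[M^{k+ks+1}\big]\,n^{-ks/2}e^{-\omega d}=o(v).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:growth}}
We first make some preparations common to both settings. We may assume that $t\le r^{1/10}$. Rounding $m\bpi$ with $m\asymp r^{1/3}$ shows that $D:=D(r)\le Cr^{1/3}$. Put
\[
B=\sqrt t\,D\log N,\qquad\text{so that}\qquad B/d\le Cr^{-3/5}\to0 .
\]
Let $\bb^\circ$ minimise $H_r$. Let $S$ consist of those $\vartheta$ with multiplicities $\bb^\circ$, all $\rho(\tau_m)\le N^{-1/2}$, and $|\lambda-\lambda^*|\le d^{-1/2}$. By \eqref{eq:prior} and the definition of $D$,
\begin{equation}
\label{eq:S}
\log\Pi(S)\ge-CD\log N,\qquad\sup_Sd\,\|\ba-\ba^*\|^2\le CD\log N .
\end{equation}
The bound on $H_r(\bb)$ will follow from
\begin{equation}
\label{eq:goal}
\|\bb/M-\bpi\|^2\le CB/d,\qquad M\le CB/\log N ,
\end{equation}
because these inequalities give $H_r(\bb)\le C\sqrt t\,D$. Under \eqref{eq:goal} we also have
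\begin{equation}
\label{eq:room}
\frac{d}{MB}\ge\frac{c\,r}{tD^2}\to\infty .
\end{equation}

\begin{proof}[Proof in setting (A)]
The Hessian of the log-normaliser of $\Dir(\ba)$ is bounded above by $\operatorname{diag}(\psi'(a_l))$, and $x^2\psi'(x)\le1+x$. By convexity of the divergence, for $\ba$ near $\ba^*$,
\begin{equation}
\label{eq:KLquad}
\KL(\nu_{\ba^*}\|\nu_{\ba})\le\E\,\KL\big(\Dir(\xi\ba^*)\|\Dir(\xi\ba)\big)\le C\|\ba-\ba^*\|^2 .
\end{equation}
Lemma~\ref{lem:evidence} and \eqref{eq:S} give $\P^*(Z\ge e^{-B})\to1$.

Let $\bar T$ be the average of the $T_j$. The event $\|\bar T-\E^*T_1\|\le\sqrt{B/d}$ has $\P^*$-probability tending to one. If $\Delta>C_1\sqrt{B/d}$ with $C_1$ large, Hoeffding's inequality bounds its probability given $\vartheta$ by $Ce^{-2B}$. Such $\vartheta$ are therefore negligible. For the others, Lemma~\ref{lem:inverse} gives the first inequality in \eqref{eq:goal}, and also $G\rho^2\le C\sqrt{B/d}$.

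We claim that, outside a negligible event, at least half of the atoms satisfy $\rho(\tau_m)\le N^{-1/16}$. By passing to subsequences we may treat two cases separately. If $n\le d$, then $r\ge d/(2\log d)$, so $G\rho^2\le d^{-1/4}/2$. By Markov's inequality, half of the atoms satisfy $\rho(\tau_m)\le d^{-1/8}\le N^{-1/16}$. If $n>d$, then $n\to\infty$. The claim follows from Lemma~\ref{lem:good}(c) with $\varepsilon=1/8$ and $\zeta=1/2$, since $B=o(d)$.

By \eqref{eq:half}, the event in the claim together with $M>L$ has prior probability at most $N^{-L/64}$. Taking $L=128B/\log N$ gives the second inequality in \eqref{eq:goal}.

Finally, let $p_{j,m}$ be the fraction of group $j$ allocated to atom $m$. Given $\vartheta$, the $p_{j,m}$ are independent in $j$, lie in $[0,1]$ and have mean $1/M$. By Chernoff's bound,
\[
\P\Big(\sum_jp_{j,m}\notin\Big[\frac d{2M},\frac{2d}M\Big]\text{ for some }m\ \Big|\ \vartheta\Big)\le2Me^{-d/(8M)} .
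\]
Under \eqref{eq:goal} this is $o(e^{-B})$, by \eqref{eq:room}. Hence $K=M$, and all cluster sizes lie between $N/(2K)$ and $2N/K$.
\end{proof}

\begin{proof}[Proof in setting (B)]
The weights are now misspecified, so $\log Z$ can be of order $-d$. We first localise at this scale, and then sharpen the bounds by conditioning. Take $\varepsilon=1/8$.

\emph{Step 1: localisation.} Condition~\eqref{eq:entropy} holds, so \eqref{eq:Zlower} gives $\P^*(Z\ge e^{-Cd})\to1$. By \eqref{eq:alpha} and Markov's inequality for $P_j(V_l)$, the probability that a group is good, given $\vartheta$, is at most
\[
C\min\Big\{\lambda,\ \ \E[(1+\lambda\xi)^{-1}\mid\lambda]+n^{-1},\ \ \min_lb_l/M\Big\}.
\]
This is as small as we wish for $\ba$ outside a large compact box $\mathcal A\subset(0,\infty)^k$, which we take to contain $\ba^*$ in its interior. By Lemma~\ref{lem:good}(a) and the binomial bound in its proof, $\{\ba\notin\mathcal A\}$ is negligible. By Lemma~\ref{lem:good}(c), we may also assume that half of the atoms satisfy $\rho(\tau_m)\le N^{-1/16}$.

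\emph{Step 2: conditioning on a grid.} Identify the simplex with its first $k-1$ coordinates, and cover it by a grid of cubes of side $\sigma=n^{-1/(20k)}$. Note that $d\sigma\le1$. Let $R_j$ be the cube containing the true $\bw_j$, and set
\[
\mathcal L(\ba)=\prod_{j=1}^d\nu_{\ba}(R_j).
\]
On compact sets of $\ba$ and $\bw$, the derivatives of the density of $\Dir(\xi\ba)$ are bounded by polynomials in $\xi$, by \eqref{eq:dirbound}. Thus $\log\nu_{\ba}(\bw)$ is smooth. Uniformly in $\ba\in\mathcal A$,
\begin{equation}
\label{eq:grid}
\log\mathcal L(\ba)=\sum_j\log\big(\sigma^{k-1}\nu_{\ba}(\bw_j)\big)+O(1).
\end{equation}
The score at $\ba^*$ has mean zero under $Q$. Use Taylor's formula near $\ba^*$, and the uniform law of large numbers for the Hessian and away from $\ba^*$. Uniformly on $\mathcal A$, we obtain
\begin{equation}
\label{eq:quad}
-Cd\|\ba-\ba^*\|^2-O_{\P^*}(1)\le\log\frac{\mathcal L(\ba)}{\mathcal L(\ba^*)}\le-cd\|\ba-\ba^*\|^2+O_{\P^*}(1).
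\end{equation}
From now on we apply Lemmas~\ref{lem:mass} and~\ref{lem:evidence} to the true law conditioned on $R_1,\dots,R_d$. Under this law $\bw_j$ has density $q_j=q1_{R_j}/Q(R_j)$. Let $Z_R$ be the corresponding ratio of densities. The posterior is unchanged, and under $\P$ the cubes are treated as fixed sets.

\emph{Step 3: lower bound.} Let $\bar q$ be the function obtained by averaging $q$ over each cube. Since $q$ is Lipschitz,
\[
\int q\log(q/\bar q)\le\int\frac{q\,(q-\bar q)}{\bar q}\le C\sigma\int\frac q{\bar q}\le C\sigma ,
\]
where the integrals are over $\{\bar q>0\}$. Given the cubes, $X_0=\sum_j\log(\sigma^{k-1}q_j(\bw_j))$ is a log-likelihood ratio against uniform laws. Hence $\E^*|X_0|\le2+Cd\sigma\le C$. By \eqref{eq:grid}, the variable $X$ of Lemma~\ref{lem:evidence} is at most $X_0-\inf_S\log\mathcal L(\ba)+C$. Together with \eqref{eq:S} and \eqref{eq:quad}, this gives
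\begin{equation}
\label{eq:ZR}
\P^*\big(Z_R\ge\mathcal L(\ba^*)e^{-B}\big)\to1 .
\end{equation}

\emph{Step 4: upper bound.} Let $A'_j$ be the event that $\|\bar g_j\|\le n^{-1/2}\log n$ and that $\bar h_j$ is within $n^{-1/4}$ of $R_j$. Put $A'=\bigcap_jA'_j$. By Hoeffding's inequality, its true probability given the cubes tends to one. Let $R_j^+$ be the $2n^{-1/4}$-neighbourhood of $R_j$ in the simplex. On $A_j'$, a clean group has $P_j(\bV)\in R_j^+$. For $\ba\in\mathcal A$, Lemma~\ref{lem:cancel} gives
\[
\P(A_j'\mid\vartheta)\le\nu_{\ba}(R_j^+)+n^{-1/10}\le(1+C\sigma)\,\nu_{\ba}(R_j),
\]
because $\nu_{\ba}(R_j)\asymp\sigma^{k-1}$, $n^{-1/10}=\sigma^{2k}$ and $n^{-1/4}\le\sigma^2$. By \eqref{eq:quad}, with $\P^*$-probability tending to one the cubes are such that
\begin{equation}
\label{eq:upperR}
\P(A'\mid\vartheta)\le C\mathcal L(\ba)\le\mathcal L(\ba^*)\exp\{B-cd\|\ba-\ba^*\|^2\},\qquad\ba\in\mathcal A .
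\end{equation}
Comparison with \eqref{eq:ZR} shows that $\{d\|\ba-\ba^*\|^2>CB\}$ is negligible for large $C$. Since $\bb/M=\ba/|\ba|$, this gives the first inequality in \eqref{eq:goal}. Multiplying \eqref{eq:upperR} by the bound \eqref{eq:half}, with $x=N^{-1/16}$, gives the second.

\emph{Step 5: cluster sizes.} Define $p_{j,m}$ as before, and let $\tau_m\in V_l$. By symmetry within the cell,
\[
\E[p_{j,m}\mid\vartheta,P_j(\bV)]=P_j(V_l)/b_l .
\]
This lies in $[c/M,C/M]$ when $\ba\in\mathcal A$ and $P_j(\bV)\in R_j^+$. Splitting $A'_j$ as in Step 4, we get
\[
\E[e^{-p_{j,m}}1_{A'_j}\mid\vartheta]\le\nu_{\ba}(R_j)e^{C\sigma-c/M},\qquad
\E[e^{p_{j,m}}1_{A'_j}\mid\vartheta]\le\nu_{\ba}(R_j)e^{C\sigma+C/M}.
\]
Multiply over $j$ and apply Markov's inequality. For suitable $c',C'>0$,
\[
\P\Big(A',\ \sum_jp_{j,m}\notin\Big[\frac{c'd}M,\frac{C'd}M\Big]\text{ for some }m\ \Big|\ \vartheta\Big)\le CM\mathcal L(\ba)e^{-cd/M}.
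\]
By \eqref{eq:room} and \eqref{eq:upperR}, this is $o(\mathcal L(\ba^*)e^{-B})$ under \eqref{eq:goal}. Hence $K=M$, and (ii) holds.
\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:exponent} and~\ref{cor:lda}}
\begin{proof}[Proof of Corollary~\ref{cor:exponent}]
Apply Theorem~\ref{thm:growth} with $t=\log r$.

(i) Here $D(r)$ is bounded, so $H_r(\bb)\le C\log r$. If $\bb/K\ne\bpi$, then $\|\bb/K-\bpi\|\ge c/K$. This gives $H_r(\bb)\ge K+cr/K^2\ge cr^{1/3}$, a contradiction.

(ii) For fixed $L$, every $\bb$ with $|\bb|\le L$ has $H_r(\bb)\ge c_Lr$, whereas $tD(r)=o(r)$.

(iii) There are $O(m^{k-1})$ vectors with $|\bb|=m$. By the Borel--Cantelli lemma, almost every $\bpi$ has the following property: for each $\varepsilon>0$ there is $c>0$ such that
\begin{equation}
\label{eq:dioph}
\big\|\bb/|\bb|-\bpi\big\|\ge c\,|\bb|^{-k/(k-1)-\varepsilon}\qquad\text{for all }\bb .
\end{equation}
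Dirichlet's approximation theorem, applied to $\pi_1,\dots,\pi_{k-1}$, provides for every large $x$ a vector $\bb'$ with $1\le|\bb'|\le x$ and $\|\bb'-|\bb'|\bpi\|\le Cx^{-1/(k-1)}$. By \eqref{eq:dioph}, $|\bb'|\ge x^{1-o(1)}$. Therefore
\[
D(r)\le x+r\,x^{-2k/(k-1)+o(1)} .
\]
Let $\chi=(k-1)/(3k-1)$ and $x=r^\chi$. Then $tD(r)\le r^{\chi+o(1)}$, and Theorem~\ref{thm:growth} gives
\[
K\le r^{\chi+o(1)},\qquad\|\bb/K-\bpi\|\le r^{(\chi-1)/2+o(1)}=r^{-k/(3k-1)+o(1)} .
\]
Since $\chi k/(k-1)=k/(3k-1)$, Equation~\eqref{eq:dioph} turns each of these upper bounds into the matching lower bound for the other quantity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lda}]
Condition (K1) holds, and $r\to\infty$. When $n\le d$, the proof in setting (A) uses (K2) and (K3) only through Lemma~\ref{lem:inverse}. It thus suffices to prove \eqref{eq:inverse} for some bounded statistic $T_j$. Take the vector of indicators of the possible values of the first $2k$ words.

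The mean of $T_j$ determines $\E[(\int\theta\,\dd P_j)^{\otimes p}\mid\vartheta]$ linearly, for every $p\le2k$. By the P\'olya urn, this tensor is a positive multiple of $\int\theta^{\otimes p}\,\dd G$ plus a polynomial in the lower moments of $G$. The coefficients depend only on $\alpha$ and $p$; see \citet[Lemma~1]{do}. By induction on $p$, the moments of $G$ up to order $2k$ are fixed polynomials in the mean of $T_j$. Consequently, for every polynomial $\varphi$ of degree at most $2k$,
\[
\Big|G\varphi-\sum_l\pi_l\varphi(\theta_l)\Big|\le C_\varphi\Delta .
\]
The choice $\varphi(\theta)=\prod_l\|\theta-\theta_l\|^2$ gives $G\rho^2\le C\Delta$. Next, take a linear form that separates the $\theta_l$. Hermite interpolation along it gives polynomials $\Psi_1,\dots,\Psi_k$ of degree at most $2k-1$ with $\Psi(\theta_l)=\bm e_l$ and $\nabla\Psi(\theta_l)=0$. They satisfy the second bound in \eqref{eq:test}, so $\|G(\bV)-\bpi\|\le C\Delta$. Finally, $\lambda=\lambda^*$.
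\end{proof}

\subsection{Proof of Theorem~\ref{thm:repair}}
\begin{proof}
Let $S$ be the set on which $M=k$, $\|\tau_l-\theta_l\|\le N^{-1/2}$ for all $l$, and $(\bm\beta,\lambda)$ is within $d^{-1/2}$ of $(\bpi,\lambda^*)$. By Lemma~\ref{lem:evidence} and \eqref{eq:KLquad}, Lemma~\ref{lem:mass} applies with
\[
v=N^{-ks/2}d^{-k/2},\qquad\text{and}\qquad\log(1/v)\le C\log N=o(d).
\]
Split the groups into two halves. Let $\bar T$ be the average of the $T_j$ over the first half, and $\bar g$ the average of $g$ over the second. With $t=\sqrt{\log d}$, the event
\[
A''=\big\{\|\bar T-\E^*T_1\|\le t/\sqrt d,\ \ \|\bar g\|\le t/\sqrt N\big\}
\]
has $\P^*$-probability tending to one. By Hoeffding's inequality, $\{\Delta>Cr^{-1/2}\}$ is negligible for large $C$. On its complement Lemma~\ref{lem:inverse} applies. It gives the stated bound on $G(\bV)$, and $G(U_l)\ge\pi_l/2$ for all $l$.

Except with probability $Ce^{-cd}=o(v)$, the average of $P_j(U_l)$ over the second half is then at least $\pi_l/4$ for all $l$. Each $U_l$ thus contains an atom of average weight at least $c/M$. In particular $M\ge k$, and the case $K<M=k$ has probability at most $ke^{-cN}=o(v)$.

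Let $M>k$. At the cost of a factor $M^k$, label these atoms $1,\dots,k$, and define
\[
\Delta'=\beta_{k+1}\rho(\tau_{k+1})^2+\|G(\bV)-\bpi\|+|\lambda-\lambda^*| ,
\]
where atom $l\le k$ is counted in $V_l$. Then $\Delta'$ does not depend on $\tau_1,\dots,\tau_k$, and $\Delta'\le C\Delta$ on the event under consideration. The two halves are independent given $\vartheta$. Apply Hoeffding's inequality to the first half, and then integrate out $\tau_1,\dots,\tau_k$ by applying Lemma~\ref{lem:leaders} to the second. Given $M$, the probability of this event together with $A''$ is at most
\begin{equation}
\label{eq:last}
CM^k\Big(\frac{Mt}{\sqrt N}\Big)^{ks}\,\E\Big[\exp\big\{-c(\sqrt d\,\Delta'-Ct)_+^2\big\}\ \Big|\ M\Big].
\end{equation}

It remains to bound the prior probability that $\Delta'\le x$. Condition on $\tau_{k+1},\dots,\tau_M$. Consider the vector formed by $\beta_{k+1}$ and the masses of the $k$ cells without atom $k+1$. It is Dirichlet with $k+1$ positive integer parameters summing to $M$. Its density equals $(M-1)!/(M-k-1)!$ times a multinomial probability, and so it is at most $M^k$. The event $\Delta'\le x$ confines $\lambda$ and $k-1$ coordinates of $G(\bV)$ to intervals of length $2x$. It also requires $\beta_{k+1}\le x^{1/2}$ or $\rho(\tau_{k+1})\le x^{1/4}$. Hence
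\[
\Pi(\Delta'\le x\mid M)\le CM^kx^{k+1/4},\qquad x>0 .
\]
Summing over shells bounds the expectation in \eqref{eq:last} by $CM^k(t/\sqrt d)^{k+1/4}$. Since $M$ has finite moments, the case $M>k$ has total probability at most $Ct^{C}d^{-1/8}v=o(v)$.
\end{proof}

\end{document}
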